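# A direct proof of the uniform $L^p$ Neumann estimate in periodic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhou proved that the $L^p$ Neumann problem, $1<p<\infty$, for a periodic elliptic system with lower-order terms in a $C^{1,\eta}$ domain is solvable with nontangential bounds that are uniform in the period. We give a short proof that quotes no result from homogenization theory. It treats all $p$ at once and does not need symmetry of the leading coefficients.

## 1. Introduction

Let $d\ge3$, $m\ge1$ and $0<\tau,\eta<1$. Let $\Omega\subset\mathbb R^d$ be a bounded $C^{1,\eta}$ domain with outer normal $n$. Write $A^\varepsilon(x)=A(x/\varepsilon)$, and likewise for other periodic functions. For $\mathbb R^m$-valued functions, consider
$$\mathcal L_\varepsilon u=-\operatorname{div}(A^\varepsilon\nabla u+V^\varepsilon u)+B^\varepsilon\nabla u+(c^\varepsilon+\lambda)u,$$
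$$\mathcal E(u,\phi)=\int_\Omega (A^\varepsilon\nabla u+V^\varepsilon u)\cdot\nabla\phi+\big(B^\varepsilon\nabla u+(c^\varepsilon+\lambda)u\big)\cdot\phi .$$
The coefficients are real and $\mathbb Z^d$-periodic. We assume
$$A\xi\cdot\xi\ge\mu|\xi|^2\quad(\xi\in\mathbb R^{m\times d}),\qquad \|A\|_{C^{0,\tau}},\ \|V\|_{C^{0,\tau}},\ \|B\|_{C^{0,\tau}},\ \|c\|_\infty\le\kappa, \tag{1}$$
$$\mathcal E(u,u)\ge\mu_0\|u\|_{H^1(\Omega)}^2\qquad(u\in H^1(\Omega)), \tag{2}$$
with $\mu,\mu_0>0$. Xu and Zhou [XZ] assume $\lambda\ge\max\{\mu,\lambda_0\}$, where $\lambda_0=C(m,d)\mu^{-1}(\|V\|_\infty^2+\|B\|_\infty^2+\|c\|_\infty)$. By Young's inequality, this gives (2) with $\mu_0=\mu/2$.

Fix any aperture $\beta\ge2$. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and, for $Q\in\partial\Omega$,
$$\Gamma(Q)=\{x\in\Omega:|x-Q|<\beta\delta(x)\},\qquad w^*(Q)=\sup_{\Gamma(Q)}|w|.$$
A *weak solution with data $g$* is a function $u\in W^{1,1}(\Omega)$ such that $\mathcal E(u,\phi)=\int_{\partial\Omega}g\cdot\phi$ for all $\phi\in C^1(\overline\Omega)$. This includes the usual $H^1$ solutions.

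**Theorem.** *Assume (1) and (2). Let $1<p<\infty$, $\varepsilon>0$ and $g\in L^p(\partial\Omega;\mathbb R^m)$. There is a unique weak solution $u$ with data $g$. It belongs to $C^1(\Omega)$ and satisfies*
$$\|(\nabla u)^*\|_{L^p(\partial\Omega)}+\|u^*\|_{L^p(\partial\Omega)}\le C\|g\|_{L^p(\partial\Omega)}, \tag{3}$$
*where $C$ depends only on $d,m,p,\mu,\mu_0,\kappa,\tau,\lambda,\beta$ and $\Omega$. Moreover,*
$$\lim_{\Gamma(Q)\ni x\to Q}n(Q)\cdot(A^\varepsilon\nabla u+V^\varepsilon u)(x)=g(Q)\quad\text{for a.e. }Q. \tag{4}$$
*Conversely, every $H^1_{\rm loc}$ solution of $\mathcal L_\varepsilon u=0$ satisfying (4) and $(\nabla u)^*\in L^p$ is this weak solution.*

### Previous results

Under the additional assumption $A=A^*$, estimate (3) is Theorem 1.1 of [XZ]. The proof there, which is the simplest I know of, has three parts.

- The case $p=2$ comes from the layer potential theory and Rellich estimates of Xu, Zhao and Zhou [XZZ].
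- The case $p>2$ uses the uniform estimates and Neumann correctors of Xu [X], a convergence rate, a boundary Lipschitz estimate proved by Campanato iteration, and a real-variable extrapolation theorem.
- The case $p<2$ uses the Neumann function of $\mathcal L_\varepsilon$, an atomic Hardy space estimate, and interpolation.

This scheme is due to Kenig, Lin and Shen [KLS], who treated symmetric systems without lower-order terms, starting from the $L^2$ theory of Kenig and Shen [KS]. Armstrong and Shen [ASh] removed symmetry from the Lipschitz estimate. Recently Shen and Zhuge [SZ] proved nontangential estimates for all $p$ in $C^1$ domains, for symmetric scalar equations without lower-order terms. They use Rellich estimates and harmonic measure.

### What is new

The proof below uses none of the ingredients in the list above. Its only inputs are the classical facts (F1)–(F4) of §2, none of which asserts any uniformity in $\varepsilon$. It also removes the hypothesis $A=A^*$. To my knowledge, this is new for systems even without lower-order terms.

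We test the equation against a truncated solution of a constant-coefficient problem in a half-space. The boundary term is then an ordinary singular integral of $g$. Well below scale $\varepsilon$ we use the frozen coefficients, and well above it we use the homogenized ones. In both ranges the error is a small multiple of a maximal function, so it can be absorbed. Caccioppoli's inequality joins the two ranges.

Several ideas are borrowed. Freezing coefficients goes back to Korn and Schauder. Lemma 4 is Tartar's oscillating test function combined with the usual flux corrector [JKO]. Separating small and large scales is standard [AL, S, SZ], and summing algebraic errors over dyadic scales comes from [ASm, ASh]. An absorption argument of a similar spirit appears in [JO].

## 2. Preliminaries

Fix $\alpha=\min\{\tau,\eta\}$ and $1<q<\min\{p,2\}$. Constants $C$ depend only on the quantities listed in the theorem. Subscripts indicate further dependence. We write $\langle w\rangle_D$ for the mean of $w$ over $D$, and $\mathbb H=\{y_d>0\}$.

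### Classical facts

**(F1) Schauder theory** [ADN, M]. For fixed $\varepsilon$, local weak solutions of $\mathcal L_\varepsilon u=f\in L^\infty$ are $C^1$. An $H^1(\Omega)$ solution with Lipschitz conormal data lies in $C^1(\overline\Omega)$. These statements are used only qualitatively. We also use the Schauder estimates on the unit torus.

**(F2) The $W^{1,q}$ estimate.** Let $G$ be a smooth bounded domain, and let $a$ be Hölder continuous and elliptic as in (1). Suppose $z\in H^1(G)$ and
$$\Big|\int_Ga\nabla z\cdot\nabla\phi\Big|\le Y\|\nabla\phi\|_{L^{q'}(G)}\qquad(\phi\in C^1(\overline G)).$$
Then $\|\nabla z\|_{L^q(G)}\le CY$, where $C$ depends on $G,m,q$ and the ellipticity and Hölder bounds of $a$. This is the dual form of the $W^{1,q'}$ estimate for the conormal problem; see, for example, [DK].

**(F3) The half-space Neumann function.** For a constant elliptic tensor $a_0$, there is a matrix function $N(z,y)$, smooth off the diagonal of $\overline{\mathbb H}\times\overline{\mathbb H}$, with the following properties.

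- It is homogeneous of degree $2-d$ and invariant under simultaneous horizontal translations of $z$ and $y$.
- It satisfies $|\nabla_z^i\nabla_y^lN|\le C_{i,l}|z-y|^{2-d-i-l}$, with constants depending only on $d,m$ and the ellipticity bounds.
- The conormal derivative of $N(\cdot,y)$ vanishes on $\partial\mathbb H\setminus\{y\}$.
- If $\Theta$ is bounded with compact support, then $v_0(y)=\int_{\mathbb H}N(z,y)^T\Theta(z)\,dz$ satisfies $\int_{\mathbb H}a_0\nabla w\cdot\nabla v_0=\int_{\mathbb H}\Theta\cdot w$ for all $w\in C^1_c(\overline{\mathbb H})$.

See [CK, §5] for existence, uniqueness and the size bound. The invariances follow from uniqueness, and the derivative bounds follow from local regularity in each variable.

**(F4) Maximal singular integrals** [St, Ch. II]. Let $k$ be smooth on $\mathbb R^{d-1}\setminus\{0\}$, homogeneous of degree $1-d$, and of mean zero on the unit sphere $\mathbb S$. Then
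$$T_kg(P)=\sup_{0<t<s}\Big|\int_{t<|y|<s}k(y)g(P+y)\,dy\Big|$$
has norm at most $C\|k\|_{C^1(\mathbb S)}$ on $L^p(\mathbb R^{d-1})$.

As in [CZ], a single operator dominates all the $T_k$. Let $Y_{l,i}$ be orthonormal spherical harmonics of degree $l\ge1$, extended homogeneously with degree $1-d$. Their number and $C^1$ norms grow polynomially in $l$. Hence $T=\sum_{l,i}l^{-L}T_{Y_{l,i}}$ is bounded on $L^p$ for a large even $L=L(d)$. The coefficients of $k$ are $O(l^{-L}\|k\|_{C^L(\mathbb S)})$, so
$$T_kg\le C\|k\|_{C^L(\mathbb S)}\,Tg. \tag{5}$$

### Maximal functions

Extend functions on $\Omega$ by zero. For $x\in\Omega$, set
$$[w]_{r,q}(x)=\langle|w|^q\rangle_{B(x,r)}^{1/q},\qquad M_qw=\sup_{r>0}\,[w]_{r,q},\qquad \|w\|_*=\|w^*\|_{L^p(\partial\Omega)}.$$
We write $[w]_r$ and $Mw$ when the exponent is $1$. The Hardy–Littlewood operator on $\partial\Omega$ or $\partial\mathbb H$ is denoted by $M_\partial$. Summing over dyadic annuli gives
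$$\int_{B(x,2s)}|x-y|^{\gamma-d}|w(y)|\,dy\le C_\gamma s^\gamma Mw(x)\qquad(\gamma>0). \tag{6}$$

**Lemma 1.** *For $t>0$ and $x\in\Omega$,*
$$\|Mw\|_*\le\|M_qw\|_*\le C\|w\|_*,\qquad \int_{\{\delta<t\}}|w|\le Ct\|w\|_*,\qquad |w(x)|\le C\delta(x)^{1-d}\|w\|_*.$$

*Proof.* Let $I(y)=\partial\Omega\cap B(y,2\delta(y))$. Since $y\in\Gamma(P)$ for every $P\in I(y)$,
$$|w(y)|\le C\delta(y)^{1-d}\int_{I(y)}w^*\le C\int_{I(y)}|y-P|^{1-d}w^*(P)\,d\sigma(P). \tag{7}$$
By Fubini's theorem, for measurable $D\subset\{y\in\Omega:\delta(y)<t\}$,
$$\int_D|w|\le Ct\int_{\bigcup_{y\in D}I(y)}w^*. \tag{8}$$
These inequalities give the last two claims.

Now let $x\in\Gamma(Q)$. Use (7) if $r\le\delta(x)/2$, and use (8) with $t=3r$ otherwise. In both cases $[w]_r(x)\le CM_\partial(w^*)(Q)$. Apply this to $|w|^q$ and use the boundedness of $M_\partial$ on $L^{p/q}$. ∎

### Charts

Cover $\overline\Omega$ by finitely many open sets $O_j$, each with a volume-preserving, $2$-bi-Lipschitz $C^{1,\eta}$ diffeomorphism $\Phi_j$ of $\mathbb R^d$ such that
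$$O_j\cap\Omega=O_j\cap\Phi_j^{-1}(\mathbb H).$$
In the interior, use translations. At the boundary, use a rigid motion followed by $(y',y_d)\mapsto(y',y_d-\psi(y'))$, where $|\nabla\psi|\le\frac12$. Choose $s_0<\frac12$ so that each ball $B(x,8\beta s_0)$, $x\in\Omega$, lies in some $O_j$.

Given $x\in\Omega$, fix such a chart $\Phi=\Phi_j$ and write
$$X=\Phi(x),\qquad D_r=B(X,r)\cap\mathbb H,\qquad \tilde u=u\circ\Phi^{-1},$$
$$\omega_r(x)=r^{-1}\big\langle|\tilde u-\langle\tilde u\rangle_{D_r}|\big\rangle_{D_r}.$$
The sets $D_r$ are convex and have volume comparable to $r^d$, so Poincaré's inequality holds on them uniformly. If $u$ is $C^1$, then
$$|\nabla u(x)|\le C\lim_{r\to0}\omega_r(x). \tag{9}$$

For a function $g$ on $\partial\Omega$, let $g_j$ be the density on $\partial\mathbb H$ of the image of $1_{O_j}g\,d\sigma$ under $\Phi_j$. Define
$$Sg(Q)=\sum_{j:\,Q\in O_j}(Tg_j+M_\partial g_j)(\Phi_j(Q)),$$
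summing also over components if $g$ is not scalar. The operator $S$ is bounded on $L^p(\partial\Omega)$.

## 3. The test function

The following lemma involves neither $\varepsilon$ nor an equation for $u$.

**Lemma 2.** *Let $u\in C^1(\overline\Omega)$, $x\in\Gamma(Q)$ and $0<2r\le s\le s_0$. Let $a$ be a constant tensor with $a\xi\cdot\xi\ge\mu|\xi|^2$ and $|a|\le C$. Put $\rho(y)=r+|x-y|$. There is $v\in C^1(\overline\Omega;\mathbb R^m)$, vanishing outside $B(x,2s)$, with the following properties.*

*(a) $|v|\le C\rho^{1-d}$ and $|\nabla v|\le C\rho^{-d}$. If $|y-\bar y|\le r$, then*
$$|\nabla v(y)-\nabla v(\bar y)|\le C|y-\bar y|^\alpha\rho(y)^{-d-\alpha}.$$

*(b) $\displaystyle\omega_r(x)\le\Big|\int_\Omega a\nabla u\cdot\nabla v\Big|+Cs^\alpha M(\nabla u)(x)+C[\nabla u]_{2s}(x)$.*

*(c) $\big|\int_{\partial\Omega}gv\big|\le C\,Sg(Q)$ for every bounded scalar function $g$.*

*Proof.* The chart transforms $a$ into a uniformly elliptic $C^{0,\alpha}$ tensor $\tilde a$. Put $a_0=\tilde a(X)$. Let $e$ be the unit vector in the direction of $\tilde u-\langle\tilde u\rangle_{D_r}$, with $e=0$ where that function vanishes, and set
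$$\Theta=\frac{(e-\langle e\rangle_{D_r})1_{D_r}}{r|D_r|}.$$
Then
$$\int\Theta=0,\qquad|\Theta|\le Cr^{-d-1},\qquad\int\Theta\cdot\tilde u=\omega_r(x).$$
Let $v_0$ be given by (F3). Take $\zeta\in C_c^\infty(B(X,s))$ with $\zeta=1$ on $B(X,s/2)$ and $|\nabla^l\zeta|\le C_ls^{-l}$. Define $v=(\zeta v_0)\circ\Phi$.

**(a)** If $|y-X|\ge2r$, subtract $N(X,y)$ from the kernel. This gives $|\nabla^lv_0(y)|\le C|y-X|^{1-d-l}$ for $l=0,1,2$. On all of $\overline{\mathbb H}$, direct integration gives
$$|v_0|\le Cr^{1-d},\qquad|\nabla v_0|\le Cr^{-d},\qquad|\nabla v_0(y)-\nabla v_0(\bar y)|\le C|y-\bar y|^\alpha r^{-d-\alpha}.$$
The last bound uses
$$|\nabla_yN(z,y)-\nabla_yN(z,\bar y)|\le C|y-\bar y|^\alpha\big(|z-y|^{1-d-\alpha}+|z-\bar y|^{1-d-\alpha}\big).$$
Thus $v_0$ satisfies the analogue of (a). Multiplication by $\zeta$ and composition with $\Phi$ preserve these bounds.

**(b)** Put $w=\tilde u-\langle\tilde u\rangle_{D_s}$. By (F3),
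$$\begin{aligned}\omega_r(x)&=\int_{\mathbb H} a_0\nabla(\zeta w)\cdot\nabla v_0\\&=\int_{\mathbb H} a_0\nabla\tilde u\cdot\nabla(\zeta v_0)+\int_{\mathbb H}\big(a_0(w\otimes\nabla\zeta)\cdot\nabla v_0-a_0\nabla w\cdot(v_0\otimes\nabla\zeta)\big).\end{aligned}$$
By Poincaré's inequality, the last integral is bounded by
$$Cs^{-d}\int_{D_s}\big(s^{-1}|w|+|\nabla w|\big)\le C[\nabla u]_{2s}(x).$$
In the preceding integral, replacing $a_0$ by $\tilde a$ gives $\int_\Omega a\nabla u\cdot\nabla v$. By (a) and (6), this replacement costs at most $Cs^\alpha M(\nabla u)(x)$.

**(c)** We may assume $\delta(x)<2s$, since otherwise $v=0$ on $\partial\Omega$. Then $Q\in O_j$. Translate horizontally so that $\Phi(Q)=0$, and put $t=r+|X|$. Since $|X|\le2\beta\delta(x)\le4\beta X_d$, we have $|v_0|\le Ct^{1-d}$ on $\partial\mathbb H$.

For $y\in\partial\mathbb H\setminus\{0\}$, define
$$N_i(y)=\partial_{z_i}N(0,y),\qquad k(y)=\sum_{i=1}^dN_i(y)^T\int z_i\Theta(z)\,dz.$$
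The moments $\int z_i\Theta=\int(z_i-X_i)\Theta$ are bounded by $C$. So $k$ is homogeneous of degree $1-d$, and $\|k\|_{C^L(\mathbb S)}\le C$.

The kernel $k$ has mean zero on $\mathbb S$. Indeed, for $i<d$, translation invariance gives $N_i=-\partial_{y_i}N(0,\cdot)$. Its integral over $\{1<|y|<2\}\subset\partial\mathbb H$ vanishes by the divergence theorem, because $N(0,\cdot)$ is homogeneous of degree $2-d$. For $i=d$, the conormal condition reads $\sum_i(a_0)_{di}N_i=0$. The $m\times m$ block $(a_0)_{dd}$ is invertible by ellipticity, so $N_d$ also has mean zero.

Let $|y|>2t$. On $D_r\subset B(0,t)$, the function $z\mapsto N(z,y)-\sum_iz_iN_i(y)$ has gradient at most $Ct|y|^{-d}$. Integrating it against $\Theta$, which has mean zero, gives
$$|v_0(y)-k(y)|\le Ct|y|^{-d}.$$
For these $y$, we also have $\zeta(y)=1_{\{|y|<s\}}$ unless $s/3\le|y|\le2s$. Therefore, on all of $\partial\mathbb H$,
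$$\big|\zeta v_0-k\,1_{\{2t<|y|<s\}}\big|\le\frac{Ct}{(t+|y|)^d}+Cs^{1-d}1_{\{|y|\le2s\}}.$$
Integrating against $g_j$ and using (5), we obtain $|\int_{\partial\Omega}gv|\le C(Tg_j+M_\partial g_j)(0)$. ∎

## 4. Three estimates for solutions

In this section and the next, $f$ and $g$ are bounded, and $u\in C^1(\overline\Omega)$ satisfies
$$\mathcal E(u,\phi)=\int_\Omega f\cdot\phi+\int_{\partial\Omega}g\cdot\phi\qquad(\phi\in H^1(\Omega)).$$
Put
$$U=|\nabla u|+|u|+\|f\|_\infty,\qquad J=A^\varepsilon\nabla u+V^\varepsilon u,\qquad F=f-B^\varepsilon\nabla u-(c^\varepsilon+\lambda)u.$$
Then
$$\int_\Omega J\cdot\nabla\phi=\int_\Omega F\cdot\phi+\int_{\partial\Omega}g\cdot\phi,\qquad|J|+|F|\le CU. \tag{10}$$
Also put $Z=Sg+S(u\otimes n)$. Since $|u|\le u^*$ on $\partial\Omega$, we have $\|Z\|_p\le C(\|g\|_p+\|u\|_*)$.

**Lemma 3.** *In the setting of Lemma 2, let $b$ be a constant tensor of the same type as $V$, with $|b|\le C$. Put $E=J-a\nabla u-bu$. Then*
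$$\omega_r(x)\le\Big|\int_\Omega E\cdot\nabla v\Big|+C\big\{Z(Q)+s^\alpha MU(x)+[U]_{2s}(x)\big\}.$$

*Proof.* By (10) and integration by parts,
$$\int_\Omega a\nabla u\cdot\nabla v=-\int_\Omega E\cdot\nabla v+\int_\Omega\big(F+\operatorname{div}(bu)\big)\cdot v+\int_{\partial\Omega}(g-n\cdot bu)\cdot v.$$
The second term is bounded by $CsMU(x)$, by Lemma 2(a) and (6). The third is bounded by $CZ(Q)$, by Lemma 2(c). Now apply Lemma 2(b). ∎

The next lemma is the only place where periodicity is used.

**Lemma 4.** *There are constant tensors $\hat A,\hat V$, with $\hat A\xi\cdot\xi\ge\mu|\xi|^2$ and $|\hat A|+|\hat V|\le C$, such that $\hat E=J-\hat A\nabla u-\hat Vu$ satisfies*
$$\Big|\int_\Omega\hat E\cdot\Psi\Big|\le C\varepsilon\int_\Omega U\,(|\Psi|+|\nabla\Psi|)\qquad\big(\Psi\in C_c^\infty(\Omega;\mathbb R^{m\times d})\big).$$

*Proof.* For $\xi\in\mathbb R^{m\times d}$, let $\chi$ be the periodic mean-zero solution of $\operatorname{div}A^*(\xi+\nabla\chi)=0$. Using means over the torus, define
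$$\hat A^*\xi=\langle A^*(\xi+\nabla\chi)\rangle,\qquad\hat V^*\xi=\langle V^*(\xi+\nabla\chi)\rangle.$$
The energy and Schauder estimates give $\|\chi\|_{C^{1,\tau}}\le C|\xi|$. Also,
$$\hat A^*\xi\cdot\xi=\langle A^*(\xi+\nabla\chi)\cdot(\xi+\nabla\chi)\rangle\ge\mu|\xi|^2.$$

It suffices to treat $\Psi=\zeta\xi$, with $|\xi|=1$ and $\zeta\in C_c^\infty(\Omega)$ scalar. The periodic fields
$$\Pi=A^*(\xi+\nabla\chi)-\hat A^*\xi,\qquad\Pi'=V^*(\xi+\nabla\chi)-\hat V^*\xi$$
have mean zero, and $\operatorname{div}\Pi=0$. On the torus, set
$$\Sigma_{li}=\partial_l\Delta^{-1}\Pi_i-\partial_i\Delta^{-1}\Pi_l,\qquad\Sigma'=\nabla\Delta^{-1}\Pi'.$$
These fields are bounded in $C^1$. With summation over repeated indices, they satisfy $\Sigma_{li}=-\Sigma_{il}$, $\partial_l\Sigma_{li}=\Pi_i$ and $\operatorname{div}\Sigma'=\Pi'$.

By the definitions,
$$\hat E\cdot\xi=\nabla u\cdot\Pi^\varepsilon+u\cdot(\Pi')^\varepsilon-J\cdot(\nabla\chi)^\varepsilon.$$
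Multiply by $\zeta$ and integrate. The three terms are
$$\begin{aligned}
\int\zeta\,\nabla u\cdot\Pi^\varepsilon&=-\varepsilon\int\partial_iu\cdot\Sigma_{li}^\varepsilon\,\partial_l\zeta,\\
\int\zeta\,u\cdot(\Pi')^\varepsilon&=-\varepsilon\int\nabla(\zeta u)\cdot(\Sigma')^\varepsilon,\\
\int\zeta\,J\cdot(\nabla\chi)^\varepsilon&=\varepsilon\int\big(\zeta F\cdot\chi^\varepsilon-J\cdot(\chi^\varepsilon\otimes\nabla\zeta)\big).
\end{aligned}$$
The first identity uses skew-symmetry, and the third is (10) with $\phi=\varepsilon\zeta\chi^\varepsilon$. Each right side is bounded by $C\varepsilon\int U(|\zeta|+|\nabla\zeta|)$. ∎

The third estimate is Caccioppoli's inequality, adapted to $L^q$ data.

**Lemma 5.** *Let $K\ge1$, $R=K\varepsilon\le s_0$ and $x\in\Gamma(Q)$. Then*
$$[\nabla u]_{R,q}(x)\le C\omega_{4R}(x)+C_KY,\qquad Y=M_qu(x)+RM_qU(x)+\big(M_\partial|g|^q(Q)\big)^{1/q},$$
*where the first constant $C$ is independent of $K$.*

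*Proof.* In the chart, (10) reads $\int_{\mathbb H}\tilde A\nabla\tilde u\cdot\nabla\phi=\ell(\phi)$ for $\phi$ supported in $B(X,4R)$, where
$$\ell(\phi)=\int_{D_{4R}}(\tilde F\cdot\phi-W\cdot\nabla\phi)+\int_{B(X,4R)\cap\partial\mathbb H}g_j\cdot\phi,\qquad|W|\le C|\tilde u|.$$
Here $\tilde A$ is the transform of $A^\varepsilon$. Its ellipticity bounds are independent of $K$, and its $C^{0,\alpha}$ seminorm is at most $C_KR^{-\alpha}$.

We first remove the data. Choose a domain $G$ with $D_{5R}\subset G\subset\mathbb H$ such that $R^{-1}G$ is a translate of one of two fixed smooth bounded domains. A ball works if $X_d\ge5R$, and a smoothed half-ball works otherwise. Write $\bar\phi=\langle\phi\rangle_{G\setminus D_{4R}}$. By Lax–Milgram, there is a mean-zero $z\in H^1(G)$ with
$$\int_G\tilde A\nabla z\cdot\nabla\phi=\ell(\phi-\bar\phi)\qquad(\phi\in H^1(G)).$$
If the boundary term in $\ell$ is present, then $\delta(x)<8R$, so it involves $g$ only on $B(Q,CR)$. The Poincaré and trace inequalities therefore give
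$$|\ell(\phi-\bar\phi)|\le CR^{d/q}Y\|\nabla\phi\|_{L^{q'}(G)}.$$
By (F2), rescaled, and Poincaré's inequality,
$$\langle|\nabla z|^q\rangle_G^{1/q}+R^{-1}\langle|z|\rangle_G\le C_KY. \tag{11}$$

The function $w=\tilde u-\langle\tilde u\rangle_{D_{4R}}-z$ satisfies $\int_{\mathbb H}\tilde A\nabla w\cdot\nabla\phi=0$ for $\phi$ supported in $B(X,4R)$. Take a nonnegative cutoff $\zeta\in C_c^\infty(B(X,4R))$, equal to $1$ on $B(X,2R)$, with $|\nabla\zeta|\le C/R$. Put $\nu=(d+2)/2$ and test with $\zeta^{2\nu}w$. With norms taken on $D_{4R}$, ellipticity and Hölder's inequality give
$$\|\nabla(\zeta^\nu w)\|_2\le\frac CR\|\zeta^{\nu-1}w\|_2\le\frac CR\|\zeta^\nu w\|_{2d/(d-2)}^{1-1/\nu}\|w\|_1^{1/\nu}.$$
Sobolev's inequality in $\mathbb H$ then yields
$$\langle|\nabla w|^2\rangle_{D_{2R}}^{1/2}\le CR^{-1}\langle|w|\rangle_{D_{4R}},$$
with $C$ independent of $K$. Combine this with (11), using $q<2$ and $\Phi(B(x,R)\cap\Omega)\subset D_{2R}$. ∎

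## 5. Absorption

**Proposition 6.** *For $u$ as in §4,*
$$\|U\|_*\le C\big(\|g\|_p+\|f\|_\infty+\|u\|_{L^1(\Omega)}\big).$$

*Proof.* Since $U$ is bounded, all quantities absorbed below are finite. Put
$$\mathcal R=\|g\|_p+\|f\|_\infty+\|u\|_*+\|U\|_{L^1(\Omega)}.$$

**Step 1: small scales.** Let $\bar\varepsilon=\min\{\varepsilon,1\}$ and $0<\theta\le s_0$. Apply Lemma 3 with
$$s=\theta\bar\varepsilon,\qquad a=A^\varepsilon(x),\qquad b=V^\varepsilon(x).$$
Then $|E(y)|\le C(|x-y|/\varepsilon)^\alpha U(y)$. By Lemma 2(a) and (6), $|\int E\cdot\nabla v|\le C\theta^\alpha MU(x)$. Letting $r\to0$ and using (9), we get
$$|\nabla u(x)|\le CZ(Q)+C\theta^\alpha MU(x)+C_\theta[U]_{\bar\varepsilon}(x)\qquad(x\in\Gamma(Q)).$$
Take the supremum over $\Gamma(Q)$ and then the $L^p$ norm. By Lemma 1, we can fix $\theta$ small enough to absorb the middle term. This gives
$$\|U\|_*\le C\mathcal R+C\|[U]_{\bar\varepsilon}\|_*. \tag{12}$$

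**Step 2: large scales.** Let $K\ge1$ and $0<s\le s_0$ be parameters to be fixed, and suppose $8K\varepsilon\le s$. Put
$$R=K\varepsilon,\qquad h=[U]_{R,q}.$$
Since $|B(y,R)\cap\Omega|\ge R^d/C$ for $y\in\Omega$, Fubini's theorem gives
$$[U]_{t,q}\le C[h]_{2t,q}\le CM_qh\qquad(t\ge R). \tag{13}$$

Apply Lemma 3 with $r=4R$, $a=\hat A$ and $b=\hat V$. Let $\Psi\in C_c^\infty(\Omega)$ be the convolution of $1_{\{\delta>2\varepsilon\}}\nabla v$ with a standard mollifier supported in $B(0,\varepsilon)$. Lemma 2(a), together with $\varepsilon\le\rho\le C$, gives
$$|\nabla v-\Psi|+\varepsilon|\Psi|+\varepsilon|\nabla\Psi|\le C\rho^{-d}\big((\varepsilon/\rho)^\alpha+1_{\{\delta\le3\varepsilon\}}\big)\quad\text{in }\Omega.$$
Use Lemma 4 for $\Psi$, and the bound $|\hat E|\le CU$ for $\nabla v-\Psi$. We obtain
$$\Big|\int_\Omega\hat E\cdot\nabla v\Big|\le C\int_\Omega U\rho^{-d}\big((\varepsilon/\rho)^\alpha+1_{\{\delta\le3\varepsilon\}}\big).$$
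Split this integral into the regions $t/2\le\rho<t$, where $t=2^ir$ and $i\ge1$. Each region lies in $B(x,t)$, and $|B(x,t)\cap\{\delta\le3\varepsilon\}|\le C\varepsilon t^{d-1}$. With $\gamma=\min\{\alpha,1/q'\}$, Hölder's inequality and (13) give
$$\Big|\int_\Omega\hat E\cdot\nabla v\Big|\le C\sum_{t=2^ir}(\varepsilon/t)^\gamma[U]_{t,q}(x)\le CK^{-\gamma}M_qh(x).$$
Lemma 3 thus yields
$$\omega_{4R}(x)\le C\big\{K^{-\gamma}M_qh(x)+Z(Q)+s^\alpha MU(x)+s^{-d}\|U\|_{L^1}\big\}.$$

Insert this in Lemma 5, and note that $h\le[\nabla u]_{R,q}+M_qu+\|f\|_\infty$ and $R\le s^\alpha$. By Lemma 1 and the maximal theorem on $L^{p/q}(\partial\Omega)$,
$$\|h\|_*\le CK^{-\gamma}\|h\|_*+C_Ks^\alpha\|U\|_*+C_{K,s}\mathcal R.$$
The first constant is independent of $K$ and $s$. Fix $K$ so that $CK^{-\gamma}\le\frac12$. Since $[U]_\varepsilon\le K^dh$, estimate (12) gives
$$\|U\|_*\le C_Ks^\alpha\|U\|_*+C_{K,s}\mathcal R.$$
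Now fix $s$ so that $C_Ks^\alpha\le\frac12$. We conclude that
$$\|U\|_*\le C\mathcal R \tag{14}$$
whenever $\varepsilon\le\varepsilon_0:=s/(8K)$. If $\varepsilon>\varepsilon_0$, then $[U]_{\bar\varepsilon}\le C\|U\|_{L^1}$, and (14) follows directly from (12).

**Step 3: the lower-order norms.** Let $0<t\le s_0$. Since $D_t$ is convex,
$$|\tilde u(X)-\langle\tilde u\rangle_{D_t}|\le C\int_{D_t}|X-y|^{1-d}|\nabla\tilde u(y)|\,dy.$$
By (6) and Lemma 1,
$$\|u\|_*\le Ct\|\nabla u\|_*+C_t\|u\|_{L^1}. \tag{15}$$
Next test (10) with $\zeta u$, where $0\le\zeta\in C_c^\infty(\Omega)$ equals $1$ on $\{\delta\ge t\}$. By the last estimate of Lemma 1,
$$\int_{\{\delta\ge t\}}|\nabla u|^2\le C_t\int_{\operatorname{supp}\zeta}U|u|\le C_t\|U\|_*\|u\|_{L^1}.$$
Lemma 1 also gives $\int_{\{\delta<t\}}|\nabla u|\le Ct\|U\|_*$. The Cauchy–Schwarz and Young inequalities now give
$$\|\nabla u\|_{L^1}\le Ct\|U\|_*+C_t\|u\|_{L^1}.$$
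Together with (15), this shows that
$$\mathcal R\le Ct\|U\|_*+C_t\big(\|g\|_p+\|f\|_\infty+\|u\|_{L^1}\big).$$
Insert this in (14) and fix $t$ small. ∎

## 6. Proof of the theorem

**The $L^1$ bound and uniqueness.** Let $u$ be a weak solution with data $g\in L^p$. Put $f=u/|u|$, with $f=0$ where $u=0$. By (2), there is $w\in H^1(\Omega)$ such that
$$\mathcal E(\phi,w)=\int_\Omega f\cdot\phi\quad(\phi\in H^1(\Omega)),\qquad\|w\|_{H^1}\le C.$$
This adjoint problem has coefficients $(A^*,B^*,V^*,c^*)$ in place of $(A,V,B,c)$, so it also satisfies (1). By (F1), $w\in C^1(\overline\Omega)$. Proposition 6, applied to $w$ with exponent $p'$, gives $\|w\|_{L^{p'}(\partial\Omega)}\le C$.

By density, the identity for $w$ holds for all $\phi\in W^{1,1}(\Omega)$. Hence
$$\|u\|_{L^1(\Omega)}=\mathcal E(u,w)=\int_{\partial\Omega}g\cdot w\le C\|g\|_p. \tag{16}$$
In particular, weak solutions are unique.

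**Existence and estimate (3).** Choose Lipschitz functions $g^{(k)}\to g$ in $L^p$. By Lax–Milgram and (F1), the corresponding solutions $u_k$ exist and lie in $C^1(\overline\Omega)$. Proposition 6 and (16) give (3) for each $u_k$ and each difference $u_k-u_l$.

By Lemma 1, $u_k$ converges in $W^{1,1}(\Omega)$ and in $C^1_{\rm loc}(\Omega)$ to a weak solution $u$ with data $g$. Fatou's lemma gives (3), and also
$$\|\nabla(u-u_k)\|_*+\|u-u_k\|_*\le C\|g-g^{(k)}\|_p. \tag{17}$$

**Nontangential solutions are weak solutions.** Suppose that $\mathcal L_\varepsilon u=0$ in $\Omega$, that $(\nabla u)^*\in L^p$, and that (4) holds. By (F1), $u\in C^1(\Omega)$. By Lemma 1, $\nabla u\in L^1(\Omega)$, so $u\in W^{1,1}(\Omega)$. The proof of (15) then gives $u^*\in L^p$.

By a partition of unity, it suffices to check the weak formulation for $\phi$ supported in one boundary chart. Integrate by parts over $\{y_d>\psi(y')+t\}$. For small $t>0$, the relevant boundary points $Q+te_d$ lie in $\Gamma(Q)$, and the normal there is $n(Q)$. Letting $t\to0$, dominated convergence gives $\mathcal E(u,\phi)=\int_{\partial\Omega}g\cdot\phi$.

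**The boundary condition (4).** Return to the solution $u=\lim u_k$. The preceding argument, applied to $u_k\in C^1(\overline\Omega)$, shows that its pointwise conormal derivative is $g^{(k)}$. Therefore
$$\limsup_{\Gamma(Q)\ni x\to Q}\big|n(Q)\cdot(A^\varepsilon\nabla u+V^\varepsilon u)(x)-g(Q)\big|\le C\big(|\nabla(u-u_k)|+|u-u_k|\big)^*(Q)+|g-g^{(k)}|(Q).$$
By (17), the right side tends to zero in $L^p$. So the left side vanishes almost everywhere. This completes the proof. ∎

**Remark.** Proposition 6 does not use (2). The argument therefore also covers $V=B=c=0$ and $\lambda=0$, with $\int_{\partial\Omega}g=0$ and $\int_\Omega u=0$. In §6, apply Lax–Milgram to mean-zero functions, take $g^{(k)}$ of mean zero, and subtract from $f=u/|u|$ its mean. This gives the nontangential estimate of [KLS, Theorem 1.3] without the symmetry assumption.
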